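\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximal triangulations of a generic polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every convex $3$-polytope with $n$ vertices, no four of them coplanar, has a triangulation with $\Omega(n(\log n)^{1/100})$ tetrahedra. Thus, for points in convex position, the MinMax function of Edelsbrunner, Preparata, and West exceeds $n$ by a power of $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

In a 1990 paper, Edelsbrunner, Preparata, and West~\cite{EPW} asked how small the maximal triangulation of $n$ points in general position in $\mathbb R^3$ can be. This MinMax problem also appears in~\cite{BMP}. Brass~\cite{Br} found sets whose triangulations all have size $O(n^{5/3})$. The published lower bounds are linear: $4n-25$ for points in convex position~\cite{EPW}, and $3n+\Omega(\log n)$ in general~\cite{AFHHU}. Urrutia asked whether a superlinear bound holds (see~\cite{AFHHU}). For particular polytopes much more is known. De~Loera, Santos, and Takeuchi~\cite{DST} showed that the maximal size depends on the coordinates, and Develin~\cite{Dev} determined it for regular prisms and antiprisms, where nearly all of the tetrahedra join an edge of one base to an edge of the other.

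We prove that tetrahedra of this kind give a lower bound of $\Omega(n(\log n)^{1/100})$ for every polytope with vertices in general position. Some genericity is needed, since every triangulation of a pyramid has $n-3$ tetrahedra. We have not optimized the exponent, and we do not settle the problem for points in nonconvex position.

The join of two paths is the classical source of large triangulations. We find the paths by the chain--antichain argument of Erd\H{o}s--Szekeres, Dilworth, and Mirsky. The main work is to insert their join while leaving almost all other vertices in a few large convex pieces, so that the construction can be repeated about $\log n/\log\log n$ times.

\section{Main Proof}

Let $T(P)$ be the maximal number of tetrahedra in a triangulation of $P$, with $T(P)=0$ if $|P|\le3$.

\begin{thm}\label{main}
There is a $\kappa>0$ such that every set $P$ of $n\ge4$ points in convex and general position in $\mathbb R^3$ satisfies $T(P)\ge\kappa n(\log_2 n)^{1/100}$.
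\end{thm}

We represent a point $p$ by any positive multiple of $(p,1)\in\mathbb R^4$, and write $[p\,q\,r\,s]$ for the determinant. The letters $c,C$ and all implied constants are absolute, and $n$ is large.

\subsection{Joins}

Any triangulation of a subset of $P$ extends to $P$, by placing the other points. Next, let $F$ be a maximum of affine functions, and for each of these functions take the points of $P$ at which it equals $F$. These sets are faces of a regular subdivision, whose $2$-faces are all triangles. So they can be triangulated independently. In particular $T(P_1\cup P_2)\ge T(P_1)+T(P_2)$ if a plane separates $P_1$ from $P_2$ (compare~\cite{GP}). We say that $P_2$ is {\bf cut off}.

\begin{defn}
Disjoint paths $\alpha=(a_1,\dots,a_k)$ and $\beta=(b_1,\dots,b_l)$ on points of $P$, with $k,l\ge2$, form a {\bf join} if $[a_i\,a_{i'}\,b_j\,b_{j'}]$ has the same sign for all $i<i'$ and $j<j'$.
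\end{defn}

Each path then appears in angular order, within less than a half-turn, around every chord of the other. Hence:
\begin{itemize}
\item[$(*)$] An affine function that vanishes at two points of one path and is nonnegative at both ends of the other is nonnegative on all of the other.
\end{itemize}
Placing $b_1,b_l,a_i,a_{i+1},\dots,a_j$ in this order gives a triangulation that contains the {\bf fan} of tetrahedra $a_ha_{h+1}b_1b_l$, $i\le h<j$.

\begin{lem}\label{join}
Let $\alpha,\beta$ be a join. For $o\in\{b_1,b_l\}$ let $\mathcal H_o$ be a set of $O(r)$ planes through $o$, each avoiding the vertices of $\alpha$ and crossed at most once by $\alpha$. For $o\in\{a_1,a_k\}$ let $\Omega_o\supset\beta$ be an intersection of at most eight closed halfspaces with $o$ on their boundaries. Call a point exceptional if it lies in some $\Omega_o$, or in a closed cell of some $\mathcal H_o$ that contains a vertex of $\alpha$. Then there are $O(r^2)$ disjoint sets $P_i\subset P$, containing all non-exceptional points, with
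\[T(P)\ge(k-1)(l-1)+\sum T(P_i).\]
\end{lem}

\begin{proof}
Let $K=\conv(\alpha\cup\beta)$. Call a facet of $K$ lateral if it meets both paths. It then consists of two points of one path and an end of the other. Choose coordinates with $b_l=(0,0,1,0)$ and $b_1=(0,0,0,1)$, in which the points of $\alpha$ have the form $(1,\tau,u,v)$ with $\tau$ increasing. Projection from $b_1$ is the map to the $(\tau,u)$-plane. By $(*)$, the lateral facets $aa'b_1$ are the edges of the lower hull of $\alpha$ in this plane. The given planes divide the vertices of $\alpha$ into $O(r)$ consecutive runs.

Select the first and last edges of this hull and the edges joining different runs. For each line of $\mathcal H_{b_1}$, also select the edges next to the place where the slope of the hull passes the slope of that line. Suppose that $p$ is beneath the selected facets and beyond an unselected one. Then $p$ projects into the triangle enclosed by the two nearest selected edges and the segment between their inner ends. These ends lie in one run, and no line of $\mathcal H_{b_1}$ has slope strictly between the slopes of the two edges. So the triangle lies in the cell of that run, and $p$ is exceptional.

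Do the same for $b_l$. Do it also for $a_1$ and $a_k$, treating $\beta$ as one run and using the planes that bound $\Omega_o$. Cut off in turn the points beyond each of the $O(r)$ selected facets; these are the first sets $P_i$. Let $A^+$ consist of the remaining non-exceptional points.

A point $p\in A^+$ lies outside $K$ and sees no lateral facet. The facets it sees form a connected set, so they all lie in $\conv\alpha$ or all in $\conv\beta$. In the second case the segment $a_1p$ would meet $\conv\beta$, giving $p\in\Omega_{a_1}$. Thus for every $b\in\beta$ the segment $bp$ meets $\conv\alpha$. In particular $\tau(a_1)<\tau(p)<\tau(a_k)$.

Next we triangulate $A^+\cup\alpha\cup\{b_1,b_l\}$. Lift it by a convex piecewise linear function of $\tau$ with breaks at the first and last points of the runs. This gives $O(r)$ slabs that can be treated independently. Each contains $b_1$, $b_l$ and a subpath $\alpha'$, which is a run or a single edge. For an edge, cut off the other points by the facets of the tetrahedron $\alpha'\cup\{b_1,b_l\}$. For a run, cut by each given plane that has $\alpha'\cup\{b_1,b_l\}$ weakly on one side. A point of $A^+$ surviving these cuts would lie above the path $\alpha'$ in both the $u$ and the $v$ direction, hence in $K$, which is impossible. So we obtain a triangulation $\mathcal T_1$ that contains the whole fan and maximal triangulations of the new sets $P_i$. Let $\mathcal T_2$ be a triangulation of $\beta\cup\{a_1,a_k\}$ containing the fan around $a_1a_k$.

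Remove the two fans from $\mathcal T_1\cup\mathcal T_2$ and add all tetrahedra $a_ia_{i+1}b_jb_{j+1}$. Let $\mathcal T$ be the resulting chain of positively oriented tetrahedra. Write $\bar a$ and $\bar b$ for the edges $a_1a_k$ and $b_1b_l$. The simplicial join $(\alpha-\bar a)*(\beta-\bar b)$ is a cycle, so
\[\partial\mathcal T=\partial\mathcal T_1+\partial\mathcal T_2-\partial(\bar a*\bar b).\]
Thus $\partial\mathcal T$ consists of the boundary triangles of $\mathcal T_1$ not containing $\bar b$ and those of $\mathcal T_2$ not containing $\bar a$.

All of these are facets of $K'=\conv(A^+\cup\alpha\cup\beta)$. Those from $\mathcal T_2$ are facets of $K$ by $(*)$, and no point of $A^+$ sees them. For one from $\mathcal T_1$ with two vertices in $\alpha$, use $(*)$. If it has a vertex $p\in A^+$, use the fact that each segment $bp$ meets $\conv\alpha$. The triangles are distinct, so $\partial\mathcal T=\partial K'$. Hence $\mathcal T$ covers $K'$ once and its interior triangles match in pairs, so it is a triangulation~\cite[Section 4.5]{DRS}. Extend it to $P$, using the first cuts.
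\end{proof}

In particular, taking each $\Omega_o$ to be the whole space gives $T(\alpha\cup\beta)\ge(k-1)(l-1)$.

\subsection{Facing pairs}

For each $p\in P$ fix a linear functional $H_p$ that vanishes at $p$ and is positive on the rest of $P$. We call the coordinates of $\mathbb R^4$ $x,y,z,t$.

\begin{defn}
Sets $A,B\subset P$ are {\bf $\eps$-facing} if, after positive rescalings, each $a\in A$ has the form $(a_x,a_y,a_z,1)$ with $H_a=z-g_x(a)x-g_y(a)y+h(a)t$, where $a_x,a_y,a_z,g_x,g_y,h$ are at most $\eps$ in absolute value, and the same holds for $B$ with $z$ and $t$ exchanged.
\end{defn}

So $A$ lies on the graph of a convex function $z=\varphi(x,y)$ with Lipschitz constant $O(\eps)$, namely the maximum of its supporting planes. Each {\bf chord} $u=a'-a$ satisfies
\begin{equation}\label{chord}
u_z=\bar g\cdot(u_x,u_y)\quad\text{for some $\bar g$ on the segment from $g(a)$ to $g(a')$.}
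\end{equation}

\begin{lem}\label{face}
For fixed $\eps_0>0$ there are coordinates in which $P$ contains an $\eps_0$-facing pair with $|A|,|B|\ge c(\eps_0)n$.
\end{lem}

\begin{proof}
The matrix $M(p,q)=H_p(q)$ has rank at most $4$ and is positive off the diagonal. Order $P$ arbitrarily. For $f<l$ define the rank one matrices
\[U(p,q)=\frac{M(p,l)M(f,q)}{M(f,l)},\qquad V(p,q)=\frac{M(p,f)M(l,q)}{M(l,f)}.\]
Put $K=120$. Color each quadruple $f<p<q<l$ by the position of $M(p,q)/U(p,q)$ and $M(q,p)/V(q,p)$ relative to $[1/K,K]$, and by the position of $M(q,p)/U(q,p)$ and $M(p,q)/V(p,q)$ relative to $K^{-10}$. By Ramsey's theorem there is a constant $k$ such that any $k$ points contain a homogeneous sequence of length $15$.

On this sequence the first two ratios lie in $[1/K,K]$. Otherwise, in a $5\times5$ minor with all rows before all columns (or the reverse), one term would exceed the sum of the other $119$. The last two ratios are at least $K^{-10}$. Otherwise take $p_1<q_1<\dots<p_5<q_5$. In the singular matrix $\bigl(M(p_i,q_j)/U(p_i,q_j)\bigr)$, or in $\bigl(M(q_i,p_j)/V(q_i,p_j)\bigr)$, the diagonal term would dominate. So, with $f$ and $l$ the ends of the sequence, $M\asymp U\gtrsim V$ above the diagonal and $M\asymp V\gtrsim U$ below it.

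Name the inner points $A_0<m^-<m<m^+<B_0$, with $|A_0|=|B_0|=5$. Write $U=u(p)u'(q)$ and $V=v(p)v'(q)$, with $u(m)=v(m)$. Row $m$ shows that $v'\gtrsim u'$ before $m$ and $u'\gtrsim v'$ after $m$. Columns $m^-$ and $m^+$ then show that $u\gtrsim v$ on $A_0$ and $v\gtrsim u$ on $B_0$. Divide $H_p$ by $u(p)+v(p)$, and divide $q$ by $u'(q)+v'(q)$. Now $M=O(1)$ on $A_0\cup B_0$, and $M(a,b)\asymp M(b,a)\asymp1$ for $a\in A_0$ and $b\in B_0$.

Take as a basis four of these ten vectors with the largest determinant in absolute value. In this basis all ten vectors and functionals are bounded. So some $a\in A_0$ and $b\in B_0$ outside the basis satisfy
\begin{equation}\label{far}
H_a(b)\ge c|H_a||b|,\qquad H_b(a)\ge c|H_b||a|.
\end{equation}
The basis is determined by seven points other than $a$ and $b$. Counting over all $k$-subsets, one basis has $\Omega(n^2)$ pairs satisfying \eqref{far}.

Divide $P$ into boundedly many classes on which $p/|p|$ and $H_p/|H_p|$ are nearly constant. Two classes $A,B$ of linear size contain such a pair $a,b$. Take $z=H_a/H_a(b)$ and $t=H_b/H_b(a)$, with $a,b$ of unit length, and let $x,y$ be orthonormal functionals vanishing at $a$ and $b$. By \eqref{far} this change of coordinates has bounded distortion. So $A,B$ are $\eps_0$-facing if the classes are fine enough.
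\end{proof}

From now on put
\[L=\lceil\log_2n\rceil,\quad R=L^{1/100},\quad \eps=L^{-40},\quad \eta=L^{-30},\quad r=L^{31}.\]

\begin{prop}\label{gain}
Let $Q\subset P$ have $N\ge\sqrt n$ points and contain an $O(\eps)$-facing pair with $|A|,|B|\ge cN$. Then there are $\gamma\ge L^{-0.95}$ and $O(r^2)$ disjoint sets $Q_i\subset Q$, omitting at most $\gamma N/R$ points, such that $T(Q)\ge\gamma N+\sum T(Q_i)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{gain}]
Apply Lemma~\ref{face} with a small $\eps_0$, and shrink $A$ and $B$ to a common size that is a power of two. In the chart $z+t=1$ they lie near $(0,0,0)$ and $(0,0,1)$. After a small generic change of coordinates, their projections along the $x$- and $y$-axes are in general position.

Let $s\asymp L^{80}$ be a power of two. Repeated ham-sandwich cuts parallel to the $y$-axis give $s$ slabs. Cuts parallel to the $x$-axis divide each slab into $s$ cells, all with equal shares of $A$ and of $B$. The cells divide the square $[-1,1]^2$ in the plane $z=1/2$ into rectangles. So at least half of the cells contain $O(n/s^2)$ points of $P$ and have a rectangle of diameter $O(1/s)$. Within such a cell every segment $ab$ crosses the rectangle. By \eqref{chord}, both parts therefore have diameter $O(1/s)$.

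Choose $a_0\in A$ and $b_0\in B$ in the cell. Replace $z,t$ by $H_{a_0},H_{b_0}$, adjust $x,y$ to vanish at $a_0,b_0$, and multiply $x,y$ by $\sqrt s$. The two parts become $O(\eps)$-facing, and Proposition~\ref{gain} applies to the points of $P$ in the cell.

Adding over all cells gives $T(P)\ge G+\sum T(P_i)$. Here $G\ge cnL^{-0.95}$, and the $O(L^{222})$ proper subsets $P_i$ omit at most $G/R$ points. Those of size less than $n/L^{230}$ hold $O(n/L^8)$ points. For the others,
\[(\log_2|P_i|)^{1/100}\ge(\log_2n)^{1/100}-O(L^{-0.99}\log L).\]
By induction, with $\kappa\le1/2$ small enough to cover bounded $n$,
\[T(P)\ge\kappa n(\log_2n)^{1/100}+(1-\kappa)G-O(nL^{-0.99}\log L)\ge\kappa n(\log_2n)^{1/100}.\qedhere\]
\end{proof}

\subsection{Needles}

It remains to prove Proposition~\ref{gain}, so suppose that it fails. The {\bf mass} $\|X\|$ of a set $X$ is $|X\cap Q|/N$. We have $T(Q)<RN$. So any join, and any family of joins that can be cut off one at a time, satisfies
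\begin{equation}\label{total}
\sum|\alpha||\beta|\le5RN.
\end{equation}
This remains true if some paths are single points.

A {\bf frame} is a coordinate system in which $A,B$ are $O(\eps)$-facing. We use boundedly many changes of frame, of three kinds: rotations of $(x,y)$; shears that add an $O(\eps)$ multiple of $z$ or $t$ to $y$; and {\bf basing} at a point $a_0\in A$. Basing replaces $z$ by $H_{a_0}$ and subtracts multiples of $t$ from $x,y$ so that they vanish at $a_0$. On $A$ it translates $(x,y)$ and subtracts $g(a_0)$ from $g$. On $B$ it changes $y$ by $O(\eps)(|y|+|y(a_0)|)$. After basing, \eqref{chord} gives $a_z=O(\eps)(|g_x(a)|+|a_y|)$. Everything below is symmetric in $A$ and $B$.

Let $a\in A$ and $b\in B$. Let each of $u,v$ be a chord of $A$, a chord of $B$, or a horizontal vector $(\cdot,\cdot,0,0)$. Expanding along the $y$-column gives, with a fixed sign,
\begin{equation}\label{det}
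\begin{split}
\pm[a\,b\,u\,v]={}&u_xv_y-u_yv_x+O(\eps)\bigl(|u_y||v|+|u||v_y|+|a_y||u||v|\bigr)\\
&+O(|b_y|)\bigl(|a_z||u||v|+|u_z||v|+|u||v_z|\bigr).
\end{split}
\end{equation}
Let $Y,Z$ be sets on opposite sides. We say that they have {\bf error $e$} if, for their points and chords and for horizontal vectors, the error terms are $O(e|u||v|+\eps|u_y||v|+\eps|u||v_y|)$. We need two cases.
\begin{itemize}
\item[(a)] If $y=O(W)$ on $Y\cup Z$, they have error $\eps W$.
\item[(b)] Suppose that $Y\subset A$, the frame is based at a point of $A$, $y=O(W)$ and $g_x=O(W/S)$ on $Y$, and $y=O(S)$ on $Z$, where $S\le1$. Then they have error $W$.
\end{itemize}

The {\bf slope} of $u$ is $u_y/u_x\in\mathbb R\cup\{\infty\}$. For a proper arc $J$ of slopes, a {\bf $J$-chain} is a set on one side all of whose chords have slope in $J$. The chords with slope in $J$ define a partial order. So, by Mirsky's theorem, every set $X$ on one side contains a $J$-chain and a $J^c$-chain whose sizes have product at least $|X|$.

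Write $I(d)$ for an interval $I$ extended by $d$ at both ends. For sets with error $e$, call $(I,d)$ {\bf admissible} if $I\subset[-\Theta,\Theta]$ and $L^2(e+\eps\Theta)\le d\le\Theta$ for some $\Theta\le10$. Suppose then that $I\subset J\subset I(d)$ is an interval, $u$ has slope in $J$, and $v$ has slope outside $J(d/5L)$. The main term of \eqref{det} then determines the sign. In particular, a $J$-chain on one side and a $J(d/5L)^c$-chain on the other form a join.

\begin{defn}
A {\bf $J$-needle} is a set on one side in which each point has at most $\eta N$ partners whose chord to it has slope outside $J$. It is {\bf sharp} if the number is at most $5N/r$. A {\bf $w$-needle} is a $[-w,w]$-needle.
\end{defn}

Subsets of needles are needles. An intersection of up to three sharp needles is a needle for the intersection of their arcs. After removing $\eta N$ points from a $w$-needle, $y$ varies by $O(\eps w)$ on it; we call this {\bf trimming}.

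Order a $J$-needle by a linear function of $(x,y)$ whose kernel has slope outside $J$. If a chord has slope outside $J$, then so does one of the two chords from its ends to any intermediate point. So points more than $2\eta N$ places apart have a chord with slope in $J$. We shall use {\bf blocks} of $m=\lceil3\eta N\rceil$ consecutive points, separated by gaps of $2m$ points. If $J'\supset J$, then a union of $J'$-chains from different blocks is a $J'$-chain. Put $q=2L^{23}$, so that $qm\ge L^{-7}N$. A needle of mass $L^{-4}$ has room for $L+1$ groups of $q$ blocks.

\begin{lem}\label{skew}
Let $(I,d)$ be admissible for $Y,Z$. It is impossible that one of them contains an $I$-needle and the other an $I(d)^c$-needle, both of mass at least $L^{-4}$.
\end{lem}

\begin{proof}
Take groups $0,\dots,L$ of $q$ blocks in each needle, and put $I_j=I(jd/3L)$. Let $s_i$ be the median, over the blocks in group $i$ of the first needle, of the size of the largest $I_{2i}$-chain. Define $t_i$ likewise for the second needle and $I_{2i+1}$. Half the blocks of a group have a chain of at least the median size, and half have a complementary chain of size at least $m$ divided by the median. Choose $i$ with $s_{i+1}\le2s_i$.

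Concatenate the $I_{2i}$-chains in group $i$ of the first needle, and the $I_{2i+1}^c$-chains in group $i$ of the second. By \eqref{total},
\[(q/2)^2\,s_i\,m/t_i\le5RN.\]

Now take $q/2$ blocks in group $i+1$ of the first needle with $I_{2i+2}^c$-chains of size at least $m/s_{i+1}$. Take $q/2$ blocks in group $i$ of the second with $I_{2i+1}$-chains of size at least $t_i$. Consider the plane spanned by a point in the middle of a gap in each needle and a horizontal vector whose slope is an endpoint of $I(d/2)$. By \eqref{det}, in each needle it separates the earlier blocks from the later ones. So, after reversing one order if necessary, we can match the blocks in order and cut off the $q/2$ joins one at a time. By \eqref{total},
\[(q/2)\,t_i\,m/s_{i+1}\le5RN.\]
Multiplying gives $q^3m^2=O(R^2N^2)$, whereas $q^3m^2\ge L^9N^2$.
\end{proof}

The next lemma says that a needle is almost straight in pieces, as seen from points off its plane.

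\begin{lem}\label{straight}
Let $X\subset A$ be a $\psi$-needle of mass at least $L^{-2}$ on which $|y|\le\psi$. Suppose that $|y|\ge S\ge\psi$ on a subset of $B$ of mass at least $L^{-3}$. Split $X$, in order of $x$, into $100L$ nearly equal parts. Then $g_x$ varies by $O(\psi/S)$ on each of at least half of the parts.
\end{lem}

\begin{proof}
We may assume that $y\ge S$ on a set $Z\subset B$ of mass $L^{-4}$. By convexity, $g_x$ decreases by at most $O(\eps\psi)$ along a chord with $u_x>0$ and slope in $[-\psi,\psi]$. So if the lemma fails, there are parts $G_0,\dots,G_L$ and points $a_i\in X$ such that $g_x\le g_x(a_i)-10\psi/S$ on $G_i$ and $g_x\ge g_x(a_i)+10\psi/S$ on $G_{i+1}$.

Put $\theta_i=1+i/L$. Let $s_i$ be the median size of the largest $[-\psi,\theta_i]$-chain over $q$ blocks of $G_i$, and choose $i$ with $s_{i+1}\le2s_i$. Concatenation gives a $[-\psi,\theta_i]$-chain $\alpha_1\subset G_i$ and a $(\psi,\theta_{i+1})^c$-chain $\alpha_2\subset G_{i+1}$ with $|\alpha_1||\alpha_2|\ge q^2m/8$.

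Base the frame at $a_i$, and let $v$ be a chord of $Z$ at a point $b$. Apply \eqref{det} with $y$ replaced by $\tilde y=y-b_yz$, which vanishes at $b$. Let $u$ be a chord of $\alpha_1$ or $\alpha_2$, and let $a$ be its end with the smaller $|g_x|$. By \eqref{chord},
\[\tilde u_y=(1+O(\eps))u_y-b_y\bar g_xu_x,\qquad b_y|\bar g_x|\ge5\psi.\]
So the new slopes lie in $(0,\theta_i+O(\eps))$ for $\alpha_1$, and outside $[0,\theta_{i+1}-O(\eps)]$ for $\alpha_2$. In both cases $|\tilde u_y|\ge c\,b_y|\bar g_x||u|\ge c'|\tilde a_y||u|$. Thus the error in \eqref{det} is $O(\eps)(|\tilde u_y||v|+|u||v_y|)$. Consequently, if the slope of $v$ is in $(0,\theta_i+1/2L)$, the determinant has one sign for all chords of $\alpha_2$, oriented along the chain. Otherwise it has one sign for all chords of $\alpha_1$.

The line through any two points of $A$ misses $\conv Z$, so it orders $Z$ linearly by angle. The intersection of these orders over the chords of $\alpha_j$ is a partial order, whose chains form joins with $\alpha_j$. We have shown that every pair in $Z$ is comparable in one of the two partial orders. So their heights have product at least $|Z|$. By \eqref{total}, $q^2m|Z|=O(R^2N^2)$, whereas $q^2m|Z|\ge L^{12}N^2$.
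\end{proof}

A {\bf shadow} of a set $Y$ from a point $o$ is an intersection of at most four closed halfspaces that contain $Y$ and have $o$ on their boundaries. The whole space is allowed.

We need a theorem of Grigor'yan, Netrusov, and Yau~\cite{GNY}. For any finite non-atomic measure on $\mathbb R^2$ and any $k$, there are $k$ annuli, each carrying a fraction at least $c/k$ of the measure, which remain disjoint when their inner radii are halved and their outer radii doubled.

Apply this to the $(x,y)$-projection of $Y\subset A$, smearing each point over a tiny disc, and keep a narrow sector of each annulus. Projection from any $o\in B$ changes differences of points on the graph of $\varphi$ by a relative $O(\eps)$. So the image of each sector lies in a trapezoid inside the image of its enlarged annulus. Thus, if $|Y|/k$ is large, $Y$ has $k$ subsets of size $\Omega(|Y|/k)$ whose shadows from each $o\in B$ can be chosen disjoint, apart from $o$.

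\begin{lem}\label{light}
Let $(I,d)$ be admissible for $Y,Z$, let $\|Y\|\ge L^{-4}$, and let $1\le k\le L$. Suppose that $Y$ has a shadow of mass at most $\sigma$ from each point of $Z$. Suppose also that $Z$ contains no sharp $I(d)$-needle of mass at least $\delta_1$ and no sharp $I^c$-needle of mass at least $\delta_2$. Then
\[\|Y\|\|Z\|/k=O\bigl(M(\delta_1)M(\delta_2)\bigr),\qquad M(\delta)=L^{-0.95}+R\bigl(\sigma/k+\delta/\|Z\|\bigr).\]
\end{lem}

\begin{proof}
Intersect the shadows of the $k$ subsets above with the shadows of $Y$, and average. This gives $Y'\subset Y$ of size $\Omega(|Y|/k)$ with the following property: for three quarters of the points $o\in Z$, it lies in a cone $\Omega_o$ of mass $O(\sigma/k)$ as in Lemma~\ref{join}.

Put $I_j=I(jd/5L)$. For some $i\le4L-4$, the largest $I_{i+4}$-chain of $Y'$ is at most twice as large as the largest $I_i$-chain. So $Y'$ contains an $I_{i+4}^c$-chain $\beta_1$ and an $I_i$-chain $\beta_2$ with $|\beta_1||\beta_2|\ge|Y'|/2$.

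Through each end $o$ of $\beta_1$ draw two lines in horizontal directions whose slopes are the endpoints of $I_{i+3}$, perturbed slightly if necessary. Around each line choose $r$ planes that miss $Q\setminus\{o\}$, with at most $2N/r$ points in each wedge. These planes form $\mathcal H_o$. Do the same for $\beta_2$, using $I_{i+1}$.

Delete from $Z$ the points without a good cone $\Omega_o$. In each of the four arrangements, also delete the points of $Z$ in cells $\Gamma$ with $\|Z\cap\Gamma\|<\|Z\|\|\Gamma\|/20$. At least half of $Z$ remains. It contains an $I_{i+2}$-chain $\alpha_1$ and an $I_{i+2}^c$-chain $\alpha_2$ with $|\alpha_1||\alpha_2|\ge|Z|/2$.

By \eqref{det}, $\alpha_1$ forms a join with $\beta_1$, and it is monotone in both pencils of each $\mathcal H_o$ belonging to $\beta_1$. Consider the points of $Z$ in the cells of one such arrangement that contain a vertex of $\alpha_1$. If two of them lie in different wedges of both pencils, then both pencils order them as they order two points of $\alpha_1$. So their chord has slope in $I_{i+4}$. These points therefore form a sharp $I(d)$-needle, and have mass less than $\delta_1$. Hence the cells have total mass at most $20\delta_1/\|Z\|$. The same argument applies to $\alpha_2$, with $I^c$ and $\delta_2$.

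Thus the join $\alpha_j,\beta_j$ has an exceptional set of mass $O(\sigma/k+\delta_j/\|Z\|)$. Since Proposition~\ref{gain} fails, Lemma~\ref{join} gives $|\alpha_j||\beta_j|=O(M(\delta_j)N)$. This also holds if one path is a single point, because $\|\alpha_j\|<\delta_j$ and $\|Y'\|=O(\sigma/k)$. Multiply the two bounds.
\end{proof}

We record two consequences.
\begin{itemize}
\item[(A)] If $(I,d)$ is admissible and $\|Y\|,\|Z\|\ge R^{-9}$, then $Z$ contains a sharp $I(d)$-needle or a sharp $I^c$-needle of mass at least $\|Y\|\|Z\|^2/R^3$.
\item[(B)] Suppose that $Y,Z$ have error $w\le L^{-5}$, that $\|Z\|\ge c$, and that $Y$ contains a $w$-needle of mass at least $L^{-4}$. If $Z$ contains no sharp $2L^3w$-needle of mass at least $\delta$, then, with $\sigma$ and $k$ as in Lemma~\ref{light}, we have $\|Y\|/k=O(M(0)M(\delta))$.
\end{itemize}
For (A), take $\sigma=1$ and $k=\lceil R^3/(\|Y\|\|Z\|)\rceil$. For (B), take $I=[-L^3w,L^3w]$ and $d=L^3w$; Lemma~\ref{skew} allows $\delta_2=L^{-4}$.

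\subsection{The descent}

We show that needles can be made much thinner at a cost in mass, and that the mass can be restored at a small cost in width.

Call a set $X$ on one side {\bf $\psi$-flat} if there is a plane through a point of the other side with the following property: each point of $X$ has at most $\eta N$ partners for which the line through the two makes an angle greater than $\psi$ with the plane. The angle is the largest one made by a vector in the span of the two points, measured in the original coordinates of Proposition~\ref{gain}.

\begin{lem}\label{thin}
Suppose that in some frame $A$ and $B$ contain sharp $W$-needles $Y$ and $Z$ of mass at least $R^{-8}$, on which $|y|\le W\le2$. Then there is an $O(L^3\eps W)$-flat set of mass at least $R^{-47}$.
\end{lem}

\begin{proof}
Shrink both needles to mass about $\mu=R^{-8}$. By (a) they have error $\eps W$. Put $d=L^3\eps W$, $\theta_j=jd$, and $\delta=\mu^3/(9R^3)$. Apply (A) with $I=[-2W,\theta_j]$, for $|\theta_j|\le W+4d$. Every subset of $Y$ or $Z$ of mass at least $\mu/3$ then contains a $[-W,\theta_{j+1}]$-needle or a $[\theta_j,W]$-needle of mass at least $\delta$.

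Let $j$ be least such that $Y$ or $Z$, say $Y$, contains a $[-W,\theta_j]$-needle of mass at least $\delta$. By Lemma~\ref{skew}, $Z$ contains no $[\theta_{j+2},W]$-needle of that mass. So two thirds of $Z$ can be covered by disjoint $[-W,\theta_{j+3}]$-needles of mass at least $\delta$. By the choice of $j$, two thirds of $Z$ can also be covered by such $[\theta_{j-2},W]$-needles.

Some needle of the first cover meets some needle of the second in a set $X$ of mass at least $(\mu/3)(\delta/\mu)^2\ge2R^{-47}$. As an intersection of three sharp needles, $X$ is a $[\theta_{j-2},\theta_{j+3}]$-needle. Subtract $O(W)$ multiples of $z$ and $t$ from $y-\theta_jx$ so that it vanishes at a point of $X$ and at a point of $Y$. This changes its value on a chord $u$ by $O(\eps W|u|)$. After removing $\eta N$ points, $X$ is $O(d)$-flat with respect to this plane.
\end{proof}

\begin{lem}\label{heavy}
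Let $\psi\le L^{-10}$. Suppose that in some frame $A$ contains disjoint $\psi$-needles, each of mass at least $R^{-50}$, with total mass $\omega\ge R^{-47}$. Then in some frame $B$ contains disjoint sharp $L^8\psi$-needles, each of mass at least $\omega/R^3$, with total mass at least $c$. Moreover, there is a frame in which a third of one given needle and a third of one new needle are $L^8\psi$-needles with $|y|\le L^8\psi$.
\end{lem}

\begin{proof}
Trim the given needles and put $W=L^4\psi$. Divide the $y$-axis into intervals of length $W$, and assign each needle to an interval containing one of its $y$-values. Let $Y_j$ be the union of the needles assigned to interval $j$.

For $o\in B$, consider the lines from $o$ to the points of the graph of $\varphi$ that have $|x|\le1$ and $y$ within $CW$ of interval $j$. Let $\sigma_j(o)$ be the mass of their union. These lines are steep, so each meets the graph once, and $\sum_j\sigma_j(o)=O(1)$. Hence, for some $j$ with $Y_j\neq\emptyset$, we have $\sigma_j(o)\le\sigma:=C'\|Y_j\|/\omega$ for nine tenths of the points $o\in B$. Shear $y$ by a multiple of $t$ so that $y=O(W)$ on $Y_j$.

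Split $B$ into thirds $B_1,B_2,B_3$ in order of $|y|$, separated by values $S\le S'$. If $S\le W$, put $Y=Y_j$. Otherwise we first show that most of $Y_j$ has nearly constant $g_x$. The changes of frame below alter $y$ on $B$ only by $O(\eps)(|y|+W)$.

Take one needle of $Y_j$, shear so that $|y|\le\psi$ on it, and apply Lemma~\ref{straight} with $B_3$. This gives at least $50L$ parts, each of mass $\Omega(L^{-1.5})$, on which $g_x$ varies by $O(\psi/S')$. For each $o\in B_2$, parts that are not adjacent are separated by planes containing $o$ and the $y$-direction. So one of these parts has a shadow of mass $O(1/L)$ from half of the points of $B_2$. Base the frame at a point of this part. By (b), the part and this half of $B_2$ have error $\psi$. Apply (B) with $k=1$ and $\delta=L^{-2}$. The bound $L^{-1.5}=O(L^{-1.9})$ is false, so $B_2$ contains a $2L^3\psi$-needle $X$ of mass $L^{-2}$. After trimming, $y=s+O(L^3\psi)$ on $X$, where $|s|\ge S/2$.

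Suppose that some needle of $Y_j$ has a subset of mass $L^{-2}$ on which $|g_x|>W/S$. Apply Lemma~\ref{straight} to this subset, with $X$ as the set in $B$ and with $y$ temporarily sheared. We get a $\psi$-needle $X'$ of mass at least $L^{-4}$ on which $g_x=\rho+O(\psi/|s|)$, where $G=|s\rho|\ge W/2$. Replace $y$ by $y-sz$. Then $y=O(G)$ on $X\cup X'$, so these sets have error $\eps G$ by (a). The slopes in $X$ are unchanged, while by \eqref{chord} $X'$ becomes a needle with slopes $-s\rho+O(\psi)$. This contradicts Lemma~\ref{skew} with $I=[-G/4,G/4]$ and $d=G/4$. So the set $Y$ of points of $Y_j$ with $|g_x|\le W/S$ contains at least half of each needle.

In both cases $Y$ and $B_1$ have error $W$, by (a) or (b). Also $z=O(h)$ on $Y$, where $h=\eps\min(1,W/S)$. We claim that $Y$ has a shadow of mass at most $\sigma_j(o)$ from each $o\in B_1$. Let $[x_1,x_2]$ be the range of $x$ on $Y$. Projection from $o$ to the plane $z=0$ takes $Y$ into a rectangle
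\[[x_1-O(h),\,x_2+O(h)]\times[-O(W),\,O(W)].\]
By convexity and the Lipschitz bound, $\varphi=O(h)$ there. So each line from $o$ through the rectangle meets the graph at height $O(h)$, and hence at $y=O(W+Sh)=O(W)$. The cone over the rectangle is the required shadow, if $C$ was chosen large enough.

Now let $Z$ be any set of mass at least $c$ of points $o\in B_1$ with $\sigma_j(o)\le\sigma$. Apply (B) with $w=W$ and $k=\lceil\sigma L^{0.7}\rceil$. Here $\|Y\|/k=\Omega(\omega L^{-0.7})$ and $M(0)=O(RL^{-0.7})$. So if $Z$ ha no sharp $2L^3W$-needle of mass at least $\delta$, then $M(\delta)=\Omega(\omega/R)$. This is false for $\delta=\omega/R^3$. Removing such needles one at a time gives the first assertion.

Finally, trim one new needle, let $s=O(S)$ be one of its $y$-values, and replace $y$ by $y-sz$. On $Y$ this changes $y$, and every slope in $[-\psi,\psi]$, by $O(W)$. This gives the second assertion.
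\end{proof}\begin{proof}[Proof of Proposition~\ref{gain}]
Apply (A) with $I=[-1,1]$ and $d=0.1$. After exchanging $x$ and $y$ if necessary, $A$ contains a sharp $1.1$-needle of mass at least $R^{-4}$. Apply (A) to this needle and $B$, with $I=[-1.2,1.2]$ and $d=0.1$. Lemma~\ref{skew} excludes the second outcome, so $B$ contains a sharp $1.3$-needle of mass at least $R^{-8}$. By Lemma~\ref{thin}, there is an $O(L^3\eps)$-flat set of mass at least $R^{-47}$.

Let $\psi=O(L^{-37})$ be the least number for which there is a $\psi$-flat set of mass at least $R^{-47}$. It exists by compactness. It is positive because such a set contains four points all of whose lines satisfy the angle condition, and these points are not coplanar. After a rotation, we can choose a frame in which $y$ is the equation of the plane, up to a multiple of $z$ or $t$ that does not affect the slopes of the set. The set is then an $O(\psi)$-needle.

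Apply Lemma~\ref{heavy} three times, alternating sides. The first application gives needles of mass at least $R^{-50}$ and total mass at least $c$. The second and third give sharp needles of mass at least $R^{-4}$. By the last assertion of the lemma, some frame has sharp $W$-needles on both sides, of mass at least $R^{-8}$, on which $|y|\le W=O(L^{24}\psi)$. Lemma~\ref{thin} now gives a flat set of mass at least $R^{-47}$ and width $O(L^{27}\eps\psi)<\psi$. This contradiction proves the proposition, and with it Theorem~\ref{main}.
\end{proof}

The theorem also restricts the possible negative answers to Urrutia's question.

\begin{thm}
If a set of $n$ points in general position in $\mathbb R^3$ contains $m\ge4$ points in convex position, then it has a triangulation that uses all $n$ points and has at least $\kappa m(\log_2m)^{1/100}$ tetrahedra. In particular, if all of its triangulations have size $O(n)$, then $m=O(n/(\log n)^{1/100})$.
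\end{thm}

\begin{proof}
Triangulate the $m$ points by Theorem~\ref{main} and insert the others one at a time. Place a point if it lies outside the current hull, and otherwise subdivide the tetrahedron containing it. Neither step decreases the size.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFHHU}
O. Aichholzer, R. Fabila-Monroy, T. Hackl, C. Huemer, J. Urrutia, ``Empty monochromatic simplices'', \textit{Discrete Comput. Geom.} \textbf{52} (2014), 362--393.

\bibitem{Br}
P. Brass, ``On the size of higher-dimensional triangulations'', in \textit{Combinatorial and Computational Geometry}, MSRI Publications \textbf{52}, 2005.

\bibitem{BMP}
P. Brass, W. Moser, J. Pach, \textit{Research Problems in Discrete Geometry}, Springer, 2005.

\bibitem{DRS}
J. De Loera, J. Rambau, F. Santos, \textit{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{DST}
J. De Loera, F. Santos, F. Takeuchi, ``Extremal properties for dissections of convex 3-polytopes'', \textit{SIAM J. Discrete Math.} \textbf{14} (2001), 143--161.

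\bibitem{Dev}
M. Develin, ``Maximal triangulations of a regular prism'', arXiv:math/0309220.

\bibitem{EPW}
H. Edelsbrunner, F. Preparata, D. West, ``Tetrahedrizing point sets in three dimensions'', \textit{J. Symbolic Comput.} \textbf{10} (1990), 335--347.

\bibitem{GP}
J. Goodman, J. Pach, ``Cell decomposition of polytopes by bending'', \textit{Israel J. Math.} \textbf{64} (1988), 129--138.

\bibitem{GNY}
A. Grigor'yan, Y. Netrusov, S.-T. Yau, ``Eigenvalues of elliptic operators and geometric applications'', \textit{Surveys in Differential Geometry} \textbf{9} (2004), 147--217.
\end{thebibliography}
\end{document}
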